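\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Om}{\Omega}
\newcommand{\nb}{\nabla}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Mobile data assimilation for 3D NS]{Mobile data assimilation for the 3D Navier-Stokes equations with the Landau-Lifshitz number of observers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a nudging algorithm for the periodic 3D Navier-Stokes equations whose observers are moved and refocused according to a local Reynolds number of the forecast. It synchronizes exponentially in $L^2$ with every Leray-Hopf solution, and the mean number of observers is at most an absolute constant times $1+(L/\eta)^3$, where $\eta$ is the Kolmogorov length formed from the true mean dissipation rate. Nothing is assumed about regularity, uniqueness or intermittency. Each observer reports a mean velocity and a cubic mean speed, and the second reading is not needed if the reference solution is locally in $L^4_tL^4_x$. We also show that no fixed resolution can achieve this: for every mesh size there are two smooth flows, with the same force and arbitrarily small mean dissipation, which give identical data and never synchronize.
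\end{abstract}
\maketitle

\section{Introduction}

A forecast of a turbulent flow must be built from measurements that are much coarser than the flow. Data assimilation compensates by feeding a stream of such measurements into the equations of motion. One wants to know whether the forecast then converges to the true flow, and how many measurements this takes. In three dimensions there is a classical prediction. Suppose a fluid of viscosity $\nu$ in a box of side $L$ dissipates energy at the mean rate $\varepsilon$ per unit mass. Then motion below the Kolmogorov length $\eta=(\nu^3/\varepsilon)^{1/4}$ should be slaved to the larger scales, so that about $(L/\eta)^3\sim \mathrm{Re}^{9/4}$ numbers should determine the flow. This is the count of Landau and Lifshitz \cite{LL}.

In two dimensions the theory is well developed. Finitely many modes or volume elements determine the long time behavior of a solution \cite{FP,JT}, and the nudging algorithm of Azouani, Olson and Titi \cite{AOT} recovers the solution from them at an exponential rate. The estimates behind these results have no known three-dimensional counterpart.

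The results available in three dimensions are of two kinds. Those of the first kind are conditional. Constantin, Foias, Manley and Temam \cite{CFMT} and Constantin, Doering and Titi \cite{CDT} obtain counts of Landau-Lifshitz type, but with $\varepsilon$ replaced by a quantity built from $\|\nb u\|_{L^\infty}$, which the energy inequality does not control. Biswas and Price \cite{BP} prove that nudging converges if the data obey a uniform bound tied to the resolution, and conditions of this type turn out to imply regularity \cite{BB}. Results of the second kind let the resolution depend on time. Cheskidov, Dai and Kavlie \cite{CDK}, Cheskidov and Dai \cite{CD} and Cheskidov and Peng \cite{CP} attach a determining wavenumber $\Lambda(t)$ to each weak solution. The most recent of these papers gives convergence in $H^{-5/4}$ and bounds the mean of $L\Lambda$, up to logarithms, by $1+(L/\eta)^{4/(d+1)}$, where $d\in[0,3]$ is an intermittency dimension. The number of modes in use, however, is $(L\Lambda)^3$, and a bound on the mean of $\Lambda$ does not make the mean of $\Lambda^3$ finite.

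A uniform resolution is wasteful because one small intense eddy forces refinement everywhere. Mobile observers can go to the eddy. For the 2D equations, moving observers were studied numerically by Franz, Larios and Victor \cite{FLV}. Biswas, Bradshaw and Jolly \cite{BBJ} proved synchronization for a window that sweeps the domain quickly along a preassigned path. They also proposed an \emph{informed} scheme, in which the window is sent to the region where the error is dominant, and it did better in their simulations than the preassigned sweeps.

In this paper we show that an informed scheme gives an unconditional result in three dimensions. The observers are placed so that every cell has a small Reynolds number, as computed from the forecast. The nudged solution then converges exponentially in $L^2$ to any given Leray-Hopf solution, and the mean number of observers obeys the Landau-Lifshitz bound with the true $\varepsilon$ and an absolute constant (Theorem \ref{thm:main}). To our knowledge neither conclusion was known for any nudging scheme, and the second is new even for smooth flows. We also prove that the adaptivity is necessary for the class of time-dependent forces considered: no mesh size chosen in terms of $L$ and $\eta$ is determining, however the observation window moves (Theorem \ref{thm:fixed}).

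The observers are idealized. As in \cite{BBJ}, they report continuously and without error, and they relocate instantly. In addition they can shrink the cell over which they average, and the nudging on a cell of side $h$ has strength up to $\nu/h^2$.

\subsection{Notation and preliminaries}

Let $\Om=\R^3/L\Z^3$. Functions on $\Om$ are regarded as periodic functions on $\R^3$. We write $H$ for the mean zero, divergence free fields in $L^2(\Om)$, $\PP$ for the orthogonal projection onto $H$, and $V=H\cap H^1$, normed by $\|\nb z\|$. Here $\|\cdot\|$ and $\ip\cdot\cdot$ are the norm and inner product of $L^2(\Om)$. Constants implied by $\lesssim$ are absolute unless a subscript says otherwise. Long time averages are written
\[
\overline g=\limsup_{T\to\infty}\frac1T\int_0^T g(t)\,dt .
\]

Let $f\in L^2_{\rm loc}([0,\infty);V')$. A \emph{weak solution} of
\begin{equation}\label{eq:NS}
u_t-\nu\Delta u+\PP(u\cdot\nb u)=f
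\end{equation}
is a function $u\in C_w([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$ that satisfies \eqref{eq:NS} in the sense of distributions. No energy inequality is required. The mean dissipation rate and the Kolmogorov length of $u$ are
\[
\varepsilon=\nu L^{-3}\,\overline{\|\nb u\|^2},\qquad \eta=(\nu^3/\varepsilon)^{1/4},\qquad\text{so that}\qquad (L/\eta)^4=L\nu^{-2}\,\overline{\|\nb u\|^2}.
\]

Let $M$ be the Hardy-Littlewood maximal operator over centered cubes in $\R^3$. It is of weak type $(1,1)$ on $\R^3$ and bounded on $L^q(\Om)$ for $q>1$. We use two further standard facts. The first is the theorem of Coifman and Rochberg \cite{CR}: if $Mg<\infty$ a.e., then
\begin{equation}\label{eq:CR}
M\big((Mg)^{2/3}\big)\lesssim (Mg)^{2/3}\quad\text{a.e.}
\end{equation}
The second combines H\"older's inequality in Lorentz spaces with the embedding $H^1\subset L^{6,2}$ \cite{ON}: on a cube $Q$ of side $h$,
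\begin{equation}\label{eq:Lorentz}
\|gw\|_{L^2(Q)}\lesssim \|g\|_{L^{3,\infty}(Q)}\big(\|\nb w\|_{L^2(Q)}+h^{-1}\|w\|_{L^2(Q)}\big).
\end{equation}

Fix an even Schwartz function $\varrho\ge0$ with integral one and compactly supported Fourier transform, and let $J_n$ be convolution with $(n/L)^3\varrho(nx/L)$. Then $J_n$ is self-adjoint on $L^2(\Om)$, preserves $H$, has a finite-dimensional range of trigonometric polynomials, and satisfies $|J_ng|\lesssim Mg$.

\subsection{The mobile framework}

The \emph{dyadic cubes} are $[0,L)^3$ and the half-open cubes obtained from it by repeated bisection. For such a cube $Q$ we write $h_Q$ for its side, $\chi_Q$ for its characteristic function, $\hat Q$ for its parent, $3Q\subset\R^3$ for the concentric cube of side $3h_Q$, and $z_Q$ for the mean of $z$ over $Q$. For $z\in L^3(\Om)$ put
\[
\osc_Q(z)=\min_{a\in\R^3}\|z-a\|_{L^3(3Q)},\qquad
U_Q(z)=\max_{Q'\supseteq Q}\,h_{Q'}^{-1}\|z\|_{L^3(3Q')},
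\]
where $Q'$ is dyadic. Thus $\osc_Q(z)/\nu$ is the Reynolds number of the velocity fluctuations near $Q$, and $U_Q(z)$ is, up to a constant, the largest cubic mean speed seen around $Q$ and its ancestors.

The scheme involves an absolute constant $\kappa>0$, fixed in Section \ref{sec:local}, and three free choices:
\begin{itemize}
\item a base mesh size $h_0\in\{L,L/2,L/4,\dots\}$, which sets the rate of convergence;
\item a continuous function $\sigma:[0,\infty)\to(0,1]$ with $\sigma(t)\to0$ as $t\to\infty$, which may be as small as one likes;
\item a switch $\beta\in\{0,1\}$.
\end{itemize}
Given the reference state $u=u(t)$ and the forecast $v=v(t)$, define
\begin{equation}\label{eq:R}
R_Q=\frac{\osc_Q(v)}{\kappa\nu}+\frac{\sigma h_Q}{\nu}\big(U_Q(v)+\beta\,U_Q(u)\big).
\end{equation}
The first term does the main work, and it depends only on the forecast. The second is a safeguard against singularities. We give each dyadic cube the weight
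\[
\theta_Q=\begin{cases}1,& h_Q\ge h_0,\\ \min\{1,(2R_{\hat Q}-1)_+\},& h_Q<h_0.\end{cases}
\]
A cube is \emph{observed} if $\theta_Q>0$, and $N=N(t)$ denotes the number of observed cubes. The feedback operator is
\[
I_tz=\sum_Q\theta_Q\,h_Q^{-2}\,z_Q\,\chi_Q,\qquad\text{so that}\qquad \ip{I_tz}{z}=\sum_Q\theta_Qh_Q|z_Q|^2 .
\]

Since $3Q\subset3\hat Q$, we have $\osc_Q\le\osc_{\hat Q}$ and $h_QU_Q\le h_{\hat Q}U_{\hat Q}$, and hence $R_Q\le R_{\hat Q}$. The observed cubes therefore form a tree, which is found from the top down: an observer with $R_Q>1/2$ calls in observers for its eight children. No information about $u$ is needed from any other cube. Each observer reports the vector $u_Q$ and, if $\beta=1$, the number $\|u\|_{L^3(3Q)}$. If $\beta=0$, then the data are volume elements only and the forecast alone decides where to look.

\subsection{Data assimilation}

The nudged equation is
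\begin{equation}\label{eq:DA}
v_t-\nu\Delta v+\PP(v\cdot\nb v)=f-\nu\,\PP I_t(v-u).
\end{equation}
A \emph{weak solution} of \eqref{eq:DA} is a distributional solution in the natural energy class, that is,
\[
v\in C_w([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V),\qquad \ip{I_t(v-u)}{v-u}\in L^1_{\rm loc}([0,\infty)).
\]
The feedback term is then a well-defined distribution; see \eqref{eq:Ibound}.

\begin{theorem}\label{thm:main}
There are absolute constants $\kappa$ and $C$ for which the following holds. Let $f\in L^2_{\rm loc}([0,\infty);V')$, let $u$ be any weak solution of \eqref{eq:NS}, and let $v_0\in H$. Take $\beta=1$, or else take $\beta=0$ and assume that $u\in L^4(\Om\times(0,T))$ for every $T$. Then \eqref{eq:DA} has a global weak solution with $v(0)=v_0$, and every such solution has these properties.
\begin{enumerate}
\item[(i)] For all $0\le s\le t$,
\[
\|(u-v)(t)\|^2\le e^{-\nu(t-s)/h_0^2}\,\|(u-v)(s)\|^2 ,
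\]
and $\nu\int_0^\infty\|\nb(u-v)\|^2\,dt\le\|u(0)-v_0\|^2$.
\item[(ii)] For almost every $t$,
\[
N(t)\le 2\Big(\frac L{h_0}\Big)^3+C\Big(\frac{L\|\nb v\|^2}{\nu^2}\Big)^{3/4}
+\frac{C\sigma^3L^{1/2}}{\nu^3}\big(\|u\|\|\nb u\|^2+\|v\|\|\nb v\|^2\big).
\]
\item[(iii)] If $\sup_t\|u(t)\|<\infty$ and $\varepsilon<\infty$, then
\[
\overline N\le 2(L/h_0)^3+C(L/\eta)^3 .
\]
\end{enumerate}
\end{theorem}

The hypotheses of (iii) hold for every Leray-Hopf solution when $f\in L^\infty(0,\infty;V')$. The choice $h_0=L$ requires no knowledge of the size of the flow. If $\eta\le L$, the choice $h_0\sim\eta$ gives convergence on the Kolmogorov time scale $\eta^2/\nu$ with a count of the same order. The $L^4$ hypothesis for $\beta=0$ is qualitative, and the norm does not enter any bound. We do not claim that $v$ is unique; the conclusions apply to all weak solutions of \eqref{eq:DA}.

If $v$ is a second weak solution of \eqref{eq:NS} with the same readings as $u$, then it solves \eqref{eq:DA}. This gives a theorem on determining volume elements.

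\begin{corollary}\label{cor:det}
Let $u$ and $v$ be weak solutions of \eqref{eq:NS} with the same force, and take $\beta=1$. Suppose that, for almost every $t$, $u_Q=v_Q$ on all observed cubes. Then \textup{(i)--(iii)} hold. In particular, $u=v$ if $u(0)=v(0)$.
\end{corollary}

Forced Leray-Hopf solutions need not be unique \cite{ABC}. The corollary shows that the observers detect any such branching.

\begin{remark}
For a steady force $F\,\Psi(x/L)$ of fixed smooth shape $\Psi$, Doering and Foias \cite{DF} showed that Leray-Hopf solutions satisfy $\varepsilon\lesssim_\Psi\nu U^2/L^2+U^3/L$, where $U^2=L^{-3}\overline{\|u\|^2}$. With $\mathrm{Re}=UL/\nu$ and $h_0=L$, part (iii) becomes
\[
\overline N\lesssim_\Psi 1+\mathrm{Re}^{9/4}.
\]
Intermittency only helps. By Lemma \ref{lem:count} and part (i), for every $p\in(3/2,2]$ the term $C(L/\eta)^3$ may be replaced by the time average of $C_pL^3\nu^{-3/2}\big(L^{-3}\int_\Om|\nb u|^p\big)^{3/(2p)}$. The endpoint $p=3/2$ would give the integral of the inverse cube of the local Kolmogorov length, which is the heuristic count of Paladin and Vulpiani \cite{PV}.
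\end{remark}

\begin{remark}
The main term in (ii) has the right order for any scheme that makes the error decrease at each instant. Let $\ell=L/m$ with $m\in\mathbb N$, and let $v=A\nu\ell^{-1}\sin(2\pi x_3/\ell)e_1$. Fix a smooth divergence free $\zeta$ supported in $(0,1)^3$ with $\int\cos(2\pi x_3)\zeta_1\zeta_3<0$. For instance, take $\zeta=(\partial_3\psi,0,-\partial_1\psi)$, where $\psi$ is $\sin n(x_1+x_3)$ times a bump supported where the cosine is positive, and $n$ is large. If $A$ is a large absolute constant, then $\nu\|\nb w\|^2+\ip{w\cdot\nb v}w$ is negative definite on the span of the $m^3$ disjoint translates of $\zeta(x/\ell)$. Here $m^3\sim(L\|\nb v\|^2/\nu^2)^{3/4}$. Fewer than $m^3$ linear readings must all vanish on some nonzero $w$ in this span. For $u=v-w$ the feedback is then zero and the error energy has positive derivative. We make no optimality claim for schemes that trade observers against time.
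\end{remark}

In two dimensions, Ladyzhenskaya's inequality shows that a fixed grid is determining as soon as $h^2\,\overline{\|\nb u\|^2}\ll\nu^2$. Our second theorem shows that nothing of this kind holds in three dimensions.

\begin{theorem}\label{thm:fixed}
Let $h=L/m$ with $m\in\mathbb N$, and let $\delta>0$. There are a force $f$ and two solutions $u,\tilde u$ of \eqref{eq:NS} with this force, all three smooth on $\Om\times[0,\infty)$ with bounded derivatives of every order, such that:
\begin{enumerate}
\item[(i)] $L\nu^{-2}\big(\overline{\|\nb u\|^2}+\overline{\|\nb\tilde u\|^2}\big)+L\nu^{-4}\,\overline{\|f\|_{V'}^2}\le\delta$;
\item[(ii)] at all times, $u$ and $\tilde u$ have mean zero over every axis-parallel cube whose side is an integer multiple of $h$, and have no Fourier modes of wavenumber less than $2\pi/h$;
\item[(iii)] $\limsup_{t\to\infty}\|(u-\tilde u)(t)\|>0$.
\end{enumerate}
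\end{theorem}

By (ii), $\tilde u$ solves every nudged equation for $u$ that is based on volume elements or modes at resolution $h$, whatever the nudging strength and the path and speed of the window. So the three-dimensional versions of the schemes of \cite{AOT,BBJ} can fail when $L/\eta$ and $h/\eta$ are both arbitrarily small. For the same flows, Theorem \ref{thm:main} with $h_0=L$ and small $\delta$ gives synchronization with at most three observers on average. The force in Theorem \ref{thm:fixed} depends on time and is small only in the mean. The theorem says nothing about steady forces.

\subsection{Organization and discussion of the proof}

Section \ref{sec:global} counts the observers. In Kolmogorov's theory $\osc_Q^3\sim\varepsilon h_Q^4$, so the refinement should stop at $h_Q\sim\eta$, and a maximal function turns this into a bound for arbitrary fields. Section \ref{sec:local} shows that viscosity and feedback together absorb the production term $\ip{w\cdot\nb v}w$ for the error $w=v-u$. As in \cite{BP}, this term is written with the gradient of the forecast; here that is what allows the forecast to place the observers. Subdividing until a scale-invariant norm is small is the method of Birman and Solomyak \cite{BS}, Rozenblum \cite{Roz} and Fefferman and Phong \cite{Fef} in approximation theory and eigenvalue counting. The relevance of such counts to turbulence was pointed out by Ruelle \cite{Ru} and Lieb \cite{Lieb}.

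Section \ref{sec:da} proves Theorem \ref{thm:main}. The difficulty there is that $u$ and $v$ satisfy no energy inequality, while the feedback is unbounded and depends on $v$. The safeguard in \eqref{eq:R} is designed so that the nudging strength is dominated by a Muckenhoupt $A_1$ weight which the feedback itself controls. As a result the \emph{difference} $w$ satisfies an energy equality. Section \ref{sec:fixed} proves Theorem \ref{thm:fixed} and is independent of the other sections.

\section{Global \textit{a priori} estimates}\label{sec:global}

In this section and the next, time is frozen, $u,v\in V$ are arbitrary, and $0<\sigma\le1$.

\subsection{The maximal speed}
For $z\in V$ let $z^*=(M|z|^3)^{1/3}$. Then $|z|\le z^*$ a.e.

\begin{lemma}\label{lem:max}
For $z\in V$ and every dyadic cube $Q$,
\begin{gather}
U_Q(z)\lesssim z^*\ \text{ on }Q,\qquad \|z^*\|_{L^{3,\infty}(Q)}\lesssim h_QU_Q(z),\label{eq:max1}\\
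|J_nz|\lesssim z^*,\qquad J_n\big((z^*)^2\big)\lesssim (z^*)^2\quad\text{a.e.},\label{eq:max2}\\
\int_\Om (z^*)^3\,dx\lesssim L^{1/2}\|z\|\|\nb z\|^2.\label{eq:max3}
\end{gather}
\end{lemma}

\begin{proof}
If $x\in Q'$, then $3Q'$ lies between the cubes centered at $x$ with sides $2h_{Q'}$ and $4h_{Q'}$. By periodicity, means of $|z|^3$ over cubes of side at least $L$ are comparable to the mean over $\Om$. Hence
\[
z^*(x)\sim\sup_{Q'\ni x}h_{Q'}^{-1}\|z\|_{L^3(3Q')},
\]
which gives the first part of \eqref{eq:max1}. A dyadic cube that meets $Q$ either contains $Q$ or is contained in it. Therefore $z^*\lesssim U_Q(z)+\big(M(|z|^3\chi_{3Q})\big)^{1/3}$ on $Q$, and the second part follows from the weak $(1,1)$ inequality. Next, \eqref{eq:max2} follows from $|J_ng|\lesssim Mg$, H\"older's inequality and \eqref{eq:CR}. Finally,
\[
\int_\Om M|z|^3\,dx\le L^{1/2}\big\|M|z|^3\big\|_{L^{6/5}}\lesssim L^{1/2}\|z\|_{L^{18/5}}^3\le L^{1/2}\|z\|\|z\|_{L^6}^2,
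\]
and Sobolev's inequality gives \eqref{eq:max3}.
\end{proof}

\subsection{Bound for the number of observers}

\begin{lemma}\label{lem:count}
For $3/2<p\le2$,
\begin{align*}
N\le 2\Big(\frac L{h_0}\Big)^3&+\frac{C_pL^3}{(\kappa\nu)^{3/2}}\Big(\frac1{L^3}\int_\Om|\nb v|^p\,dx\Big)^{3/(2p)}\\
&+\frac{C\sigma^3L^{1/2}}{\nu^3}\big(\|u\|\|\nb u\|^2+\|v\|\|\nb v\|^2\big).
\end{align*}
\end{lemma}

\begin{proof}
There are at most $\frac87(L/h_0)^3$ dyadic cubes with $h_Q\ge h_0$. Let $\mathcal F$ be the family of the other observed cubes. If $Q\in\mathcal F$, then $R_{\hat Q}>1/2$. For $x\in Q$, the Sobolev-Poincar\'e inequality gives
\[
\osc_{\hat Q}(v)\lesssim\|\nb v\|_{L^{3/2}(3\hat Q)}\lesssim h_Q^2\big(M|\nb v|^{3/2}(x)\big)^{2/3},
\]
and \eqref{eq:max1} gives $U_{\hat Q}(z)\lesssim z^*(x)$ for $z=u,v$. One of the three terms of $R_{\hat Q}$ exceeds $1/6$. In each case we obtain, on $Q$,
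\[
h_Q^{-3}\lesssim g:=(\kappa\nu)^{-3/2}M|\nb v|^{3/2}+(\sigma/\nu)^3\big((u^*)^3+(v^*)^3\big).
\]
The cubes that contain a given point have distinct dyadic sides. Summing a geometric series, we get $\sum_{Q\in\mathcal F}h_Q^{-3}\chi_Q\lesssim g$, and integration gives $\#\mathcal F\lesssim\int_\Om g$. Now use H\"older's inequality, the boundedness of $M$ on $L^{2p/3}(\Om)$, and \eqref{eq:max3}.
\end{proof}

In particular $N$ is finite, and $N\in L^1(0,T)$ whenever $u,v\in L^\infty(0,T;H)\cap L^2(0,T;V)$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:Ibound}
\sum_{h_Q\le r}\theta_Qh_Q|w_Q|\le (rN)^{1/2}\ip{I_tw}w^{1/2},\qquad
|\ip{I_tw}{\phi}|\le (LN)^{1/2}\ip{I_tw}w^{1/2}\|\phi\|_{L^\infty}.
\end{equation}

\section{Local estimates and active cubes}\label{sec:local}

The combined effect of viscosity and feedback is measured by
\[
\D(w)=\|\nb w\|^2+\ip{I_tw}w .
\]
Poincar\'e's inequality on a cube reads
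\begin{equation}\label{eq:poincare}
h_Q^{-2}\|w\|_{L^2(Q)}^2\le h_Q|w_Q|^2+\pi^{-2}\|\nb w\|^2_{L^2(Q)}.
\end{equation}
Summing over the cubes of side $h_0$ gives
\begin{equation}\label{eq:gap}
h_0^{-2}\|w\|^2\le\D(w).
\end{equation}
The same argument applies to nonuniform partitions.

\begin{lemma}\label{lem:partition}
Let $\mathcal A$ be a family of dyadic cubes that is closed under taking parents, with $R_Q\ge1$ for all $Q\in\mathcal A$. Let $\mathcal P$ consist of the maximal dyadic cubes not in $\mathcal A$. Then $\mathcal P$ is a finite partition of $\Om$, and for $w\in V$,
\[
\sum_{Q\in\mathcal P}\big(\|\nb w\|_{L^2(Q)}^2+h_Q^{-2}\|w\|_{L^2(Q)}^2\big)\le2\D(w).
\]
\end{lemma}

\begin{proof}
The children of a cube in $\mathcal A$ have weight one. Since $N<\infty$, the family $\mathcal A$ is finite, so $\mathcal P$ is a finite partition. A cube of $\mathcal P$ is either $[0,L)^3$ or a child of a cube in $\mathcal A$, so it has weight one. Sum \eqref{eq:poincare} over $\mathcal P$.
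\end{proof}

We say that $Q$ is \emph{active} if $\osc_Q(v)>\kappa\nu$. Resolving the active cubes is enough to control the production of error energy.

\begin{lemma}\label{lem:coercive}
There is an absolute constant $C_0$, independent of $\kappa$, such that
\[
|\ip{w\cdot\nb v}{w}|\le C_0\kappa\nu\,\D(w)\qquad\text{for all }w\in V.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:partition} to the active cubes, and extend $\mathcal P$ periodically to a partition of $\R^3$. Say that two cubes touch if their closures meet.

We claim that the sides of touching cubes of the partition differ by a factor of at most two. Suppose that $Q$ and $Q'$ touch and $h_{Q'}\ge4h_Q$. Then $\hat Q$ is active and touches $Q'$. Every point of $3\hat Q$ is within distance $2h_{\hat Q}\le h_{Q'}$ of $Q'$ in the maximum norm, so $3\hat Q\subset3Q'$ up to a null set. Hence $Q'$ is active, a contradiction.

It follows that each dyadic cube of side $h_Q/2$ that touches a cube $Q$ of the partition lies in a single cube of the partition. So the open cube $\tilde Q$, concentric with $Q$ and of side $\frac32h_Q$, meets only cubes that touch $Q$. The cubes $\tilde Q$ thus have bounded overlap, and overlapping ones have comparable sides. Take rescaled copies of a fixed bump, equal to one on $Q$ and supported in $\tilde Q$, and divide by their sum. This gives a partition of unity $\{\phi_Q\}$, compatible with the periodicity, with $\phi_Q\in C_c^\infty(\tilde Q)$ and $|\nb\phi_Q|\lesssim h_Q^{-1}$.

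No cube $Q\in\mathcal P$ is active, so there is $a_Q\in\R^3$ with $\|v-a_Q\|_{L^3(\tilde Q)}\le\kappa\nu$. Since $\nb\cdot w=0$,
\begin{align*}
\ip{w\cdot\nb v}w&=\sum_{Q\in\mathcal P}\int_{\R^3}\phi_Q\,\big(w\cdot\nb(v-a_Q)\big)\cdot w\,dx\\
&=-\sum_{Q\in\mathcal P}\int_{\R^3}(v-a_Q)\cdot\big(\phi_Q\,w\cdot\nb w+(w\cdot\nb\phi_Q)w\big)\,dx,
\end{align*}
where the sums run over one period. H\"older's inequality with exponents $3,6,2$ and Sobolev's inequality on $\tilde Q$ give
\begin{align*}
|\ip{w\cdot\nb v}w|&\lesssim\kappa\nu\sum_{Q\in\mathcal P}\|w\|_{L^6(\tilde Q)}\big(\|\nb w\|_{L^2(\tilde Q)}+h_Q^{-1}\|w\|_{L^2(\tilde Q)}\big)\\
&\lesssim\kappa\nu\sum_{Q\in\mathcal P}\big(\|\nb w\|^2_{L^2(\tilde Q)}+h_Q^{-2}\|w\|^2_{L^2(\tilde Q)}\big).
\end{align*}
By bounded overlap and the comparability of sides, $\tilde Q$ may be replaced by $Q$ in the last sum. Lemma \ref{lem:partition} completes the proof.
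\end{proof}

From now on we fix
\begin{equation}\label{eq:kappa}
\kappa=1/(2C_0).
\end{equation}
The next lemma explains the safeguard. Let $\mu=\sum_Q\theta_Qh_Q^{-2}\chi_Q$, so that $\nu\mu$ is the local nudging strength. By Jensen's inequality,
\begin{equation}\label{eq:mu}
\ip{I_tz}z\le\int_\Om\mu|z|^2\,dx .
\end{equation}

\begin{lemma}\label{lem:weight}
Let $\omega=h_0^{-2}+\nu^{-2}\big((v^*)^2+\beta(u^*)^2\big)$. Then $\mu\lesssim\omega$ and $J_n\omega\lesssim\omega$ a.e., and
\[
\int_\Om\omega|w|^2\,dx\lesssim\sigma^{-2}\D(w)\qquad\text{for all }w\in V.
\]
\end{lemma}

\begin{proof}
Let $Q$ be observed with $h_Q<h_0$. Since $\osc_{\hat Q}\le h_{\hat Q}U_{\hat Q}$ and $\sigma\le1$, \eqref{eq:max1} gives
\[
\tfrac12<R_{\hat Q}\lesssim\nu^{-1}h_Q(v^*+\beta u^*)\quad\text{on }Q.
\]
Hence $h_Q^{-2}\lesssim\omega$ on every observed cube $Q$, and summing a geometric series gives $\mu\lesssim\omega$. The bound $J_n\omega\lesssim\omega$ follows from \eqref{eq:max2}.

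Now let $z=v$, or let $z=u$ if $\beta=1$. Apply Lemma \ref{lem:partition} to the family of cubes with $\sigma h_QU_Q(z)>\nu$. On each cube of the resulting partition, $\|z^*\|_{L^{3,\infty}(Q)}\lesssim\nu/\sigma$ by \eqref{eq:max1}. Squaring \eqref{eq:Lorentz} and summing, we find that $\|z^*w\|^2\lesssim(\nu/\sigma)^2\D(w)$. Together with \eqref{eq:gap}, this proves the last assertion.
\end{proof}

\section{Mobile data assimilation}\label{sec:da}

Throughout this section $u$ and $\beta$ are as in Theorem \ref{thm:main}. The objects $\D$, $\mu$ and $\omega$ now depend on time, and $\sigma$ is bounded below on each interval $[0,T]$.

\subsection{Energy equality for the error}

\begin{lemma}\label{lem:energy}
Let $v$ be a weak solution of \eqref{eq:DA} and let $w=v-u$. Then $\|w\|^2$ is locally absolutely continuous on $[0,\infty)$, and for almost every $t$,
\[
\frac12\frac d{dt}\|w\|^2+\nu\D(w)=-\ip{w\cdot\nb v}w .
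\]
\end{lemma}

\begin{proof}
Fix $T$. By the definition of a weak solution, $\D(w)\in L^1(0,T)$. We first show that
\[
F:=v\otimes v-u\otimes u\in L^2(\Om\times(0,T)).
\]
We have $|F|\le(|u|+|v|)|w|$. If $\beta=1$, the claim follows from Lemma \ref{lem:weight}. If $\beta=0$, that lemma still shows that $|v||w|$ is square integrable. From $|w|^2\le|v||w|+|u||w|$ we get $|w|^2\le2|v||w|+|u|^2$. Since $u\in L^4$, it follows that $w\in L^4$, so $|u||w|$ is square integrable too.

By the equations and \eqref{eq:Ibound}, each Fourier coefficient of $w$ is absolutely continuous. Hence, for all $0\le s\le t\le T$,
\begin{equation}\label{eq:mollified}
\frac12\|J_nw\|^2\Big|_s^t+\nu\int_s^t\big(\|\nb J_nw\|^2+\ip{I_\tau w}{J_n^2w}\big)\,d\tau=\int_s^t\ip F{\nb J_n^2w}\,d\tau .
\end{equation}
All terms except the feedback term converge as $n\to\infty$, because $F$ and $\nb w$ are square integrable. For almost every $\tau$ the sum defining $I_\tau w$ is finite, so $\ip{I_\tau w}{J_n^2w}\to\ip{I_\tau w}w$. Moreover, \eqref{eq:mu}, Jensen's inequality and Lemma \ref{lem:weight} give
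\[
\ip{I_\tau J_n^2w}{J_n^2w}\lesssim\int_\Om\omega\,J_n^2(|w|^2)\,dx=\int_\Om(J_n^2\omega)|w|^2\,dx\lesssim\sigma^{-2}\D(w).
\]
By the Cauchy-Schwarz inequality, $|\ip{I_\tau w}{J_n^2w}|\lesssim\sigma^{-1}\D(w)$, which is integrable. So \eqref{eq:mollified} holds without $J_n$, by dominated convergence. Finally, whenever $u,v\in V$,
\[
\ip F{\nb w}=-\ip{w\cdot\nb v+u\cdot\nb w}w=-\ip{w\cdot\nb v}w .\qedhere
\]
\end{proof}

\subsection{Existence}

\begin{lemma}\label{lem:exist}
For every $v_0\in H$, \eqref{eq:DA} has a global weak solution with $v(0)=v_0$.
\end{lemma}

\begin{proof}
Let $H_n\subset H$ be spanned by the Fourier modes in a ball, large enough that $J_nH\subset H_n$ and with radius tending to infinity. Let $P_n$ be the orthogonal projection onto $H_n$. Consider the ordinary differential equation in $H_n$
\[
v^n_t-\nu\Delta v^n+P_n(v^n\cdot\nb v^n)=J_nf-\nu P_nI^n_t(v^n-J_nu),\qquad v^n(0)=J_nv_0,
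\]
where $I^n_t$, and likewise $\theta_Q^n$, $N^n$ and $\D^n$, are built from $u(t)$ and $v^n(t)$. For $v^n$ in a bounded subset of $H_n$, Lemma \ref{lem:count} bounds $N^n$, and therefore the depth of the tree, by a locally integrable function of $t$. Each weight is continuous in $v^n$, and $|\ip{I^n_tz}\phi|\le LN^n\|z\|_{L^\infty}\|\phi\|_{L^\infty}$. Carath\'eodory's theorem thus gives a local solution.

Let $w^n=v^n-J_nu$ and $\tau_n=J_n(u\cdot\nb u)-J_nu\cdot\nb J_nu$. Apply $J_n$ to \eqref{eq:NS}, subtract, and test with $w^n\in H_n$. This gives
\begin{equation}\label{eq:galerkin}
\frac12\frac d{dt}\|w^n\|^2+\nu\D^n(w^n)=-\ip{w^n\cdot\nb v^n}{w^n}+\ip{\tau_n}{w^n}.
\end{equation}
We claim that there are functions $r_n$, independent of $v^n$, such that
\begin{equation}\label{eq:consistency}
|\ip{\tau_n}{w^n}|\le r_n\,\D^n(w^n)^{1/2},\qquad r_n\to0\ \text{ in }L^2(0,T)\text{ for every }T.
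\end{equation}
If $\beta=0$, then $\tau_n$ is the divergence of $J_n(u\otimes u)-J_nu\otimes J_nu$. This tensor tends to zero in $L^2(\Om\times(0,T))$ because $u\in L^4$, and \eqref{eq:consistency} follows.

If $\beta=1$, then by Lemma \ref{lem:weight} it is enough to show that $\tau_n/u^*\to0$ in $L^2(\Om\times(0,T))$. Times with $u(t)=0$ can be ignored, since then $\tau_n=0$. Fix a time with $0\ne u(t)\in V$, so that $u^*$ has a positive lower bound, and let $X=L^2(\Om,(u^*)^{-2}dx)$. By \eqref{eq:max2},
\[
|J_ng|^2\le J_n\big((u^*)^2\big)\,J_n\big(|g/u^*|^2\big)\lesssim(u^*)^2J_n\big(|g/u^*|^2\big),
\]
so the operators $J_n$ are uniformly bounded on $X$. They converge to the identity on continuous functions, hence strongly on $X$. Since $\|u\cdot\nb u\|_X\le\|\nb u\|$, we get $J_n(u\cdot\nb u)\to u\cdot\nb u$ in $X$. Also, $J_nu/u^*$ is uniformly bounded and converges a.e.\ to $u/u^*$, while $\nb J_nu\to\nb u$ in $L^2$. Hence $J_nu\cdot\nb J_nu\to u\cdot\nb u$ in $X$. Thus $\|\tau_n/u^*\|\to0$ and $\|\tau_n/u^*\|\lesssim\|\nb u\|$. Dominated convergence in time proves \eqref{eq:consistency}.

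From \eqref{eq:galerkin}, \eqref{eq:consistency}, Lemma \ref{lem:coercive} and \eqref{eq:kappa},
\[
\frac d{dt}\|w^n\|^2+\frac\nu2\D^n(w^n)\le\frac2\nu r_n^2 .
\]
So $v^n$ exists globally and is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$, and $\D^n(w^n)$ and $N^n$ are bounded in $L^1(0,T)$. By \eqref{eq:Ibound}, $v^n_t$ is bounded in $L^1(0,T;H^{-3})$. By the Aubin-Lions-Simon theorem \cite[Corollary 4]{Si}, a subsequence converges to some $v\in L^\infty(0,T;H)\cap L^2(0,T;V)$ in $L^2(0,T;L^3)$ for every $T$, and in $L^3(\Om)$ at almost every time.

Let $w=v-u$. For each $Q$ we have $\theta^n_Q\to\theta_Q$ a.e.\ and $w^n_Q\to w_Q$ in $L^2(0,T)$. Fatou's lemma gives $\ip{I_tw}w\in L^1(0,T)$. By the first bound in \eqref{eq:Ibound}, the cubes with $h_Q\le r$ contribute $O(r^{1/2})$ to the feedback term tested against a bounded function, uniformly in $n$ and also in the limit. The remaining cubes are finite in number, so the feedback term converges in the sense of distributions. The other terms converge in the usual way. The limit of the time-integrated equation shows that $v$ has a weakly continuous representative with $v(0)=v_0$.
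\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Existence is Lemma \ref{lem:exist}. Let $v$ be any weak solution and let $w=v-u$. By Lemmas \ref{lem:energy} and \ref{lem:coercive} and \eqref{eq:kappa},
\[
\frac d{dt}\|w\|^2+\nu\D(w)\le0 .
\]
Part (i) follows from \eqref{eq:gap} and from $\|\nb w\|^2\le\D(w)$. Part (ii) is Lemma \ref{lem:count} with $p=2$.

Under the hypotheses of (iii), part (i) shows that $v$ is bounded in $H$ and that $\overline{\|\nb v\|^2}=\overline{\|\nb u\|^2}<\infty$. Since $\sigma(t)\to0$, the last term in (ii) has long time average zero. By Jensen's inequality, the average of the middle term is at most $C\big(L\nu^{-2}\overline{\|\nb u\|^2}\big)^{3/4}=C(L/\eta)^3$.
\end{proof}

\section{Failure of every fixed resolution}\label{sec:fixed}

In three dimensions, an eddy of size $1/K$ with Reynolds number of order one dissipates energy $O(1/K)$ per turnover. It can therefore amplify an error by a large power of $K$ at almost no cost. We store an error in the lowest Fourier mode, where it decays slowly. Once per unit of time we move a small part of it to frequency $K$, amplify that part in a small eddy, and move some of it back.

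By scaling we take $\nu=1$ and $L=2\pi$. In this section $H$ is complexified and the measure on $\Om$ is normalized. Let $\Pi_k$ be the projection onto the frequency $k\in\Z^3$. A \emph{stirring} of duration $T$ is a smooth, real, mean zero, divergence free field $a$ on $\Om\times[0,T]$ that vanishes near $t=0$ and $t=T$. Its \emph{cost} is
\[
\int_0^T\big(\|\nb a\|^2+\|a\|_{L^4}^4+\|a_t\|_{V'}^2\big)\,dt .
\]
Let $B_aw=\PP(a\cdot\nb w+w\cdot\nb a)$, and let $\T_a$ be the solution operator from time $0$ to time $T$ of
\begin{equation}\label{eq:lin}
w_t-\Delta w+B_aw=0 .
\end{equation}
If a source $g$ is placed on the right side of \eqref{eq:lin}, the energy estimate gives
\begin{equation}\label{eq:linenergy}
\|w(t)\|\le\exp\Big(\int_0^t\|\nb a\|_{L^\infty}\,ds\Big)\Big(\|w(0)\|+\int_0^t\|g\|\,ds\Big).
\end{equation}
The storage mode is
\[
\Phi=b\,e^{ix_1},\qquad b=(e_2+e_3)/\sqrt2 .
\]
We set $\xi_0=e_3/4$, and $K$ is a large parameter.

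\subsection{Moving the error between scales}

\begin{lemma}\label{lem:transfer}
There is a ball $\Gamma$ centered at $\xi_0$ with the following property. For all large $K$, all $k\in\Z^3\cap K\Gamma$ and all unit vectors $\psi=c\,e^{ik\cdot x}\in H$, there are stirrings $a,a'$ of duration $K^{-2}$ and cost $O(K^{-2})$ such that
\[
|\ip{\T_a\Phi}\psi|\gtrsim K^{-3},\qquad|\ip{\T_{a'}\psi}\Phi|\gtrsim K^{-3}.
\]
\end{lemma}

\begin{proof}
Take $\Gamma$ of radius at most $1/8$, so that $|k|\sim K$. Fix $0\le\zeta\in C_c^\infty(0,1)$ with integral one. Let $T=K^{-2}$ and
\[
a=K^{-1}\zeta(K^2t)\,\alpha\cos\big((k-e_1)\cdot x\big),
\]
where $\alpha$ is a real unit vector orthogonal to $k-e_1$. The integrand of the cost is $O(1)$, so the cost is $O(K^{-2})$.

Let $(z,z')$ be $(\Phi,\psi)$ or $(\psi,\Phi)$. Since $|a|\lesssim K^{-1}$ and $|\nb a|\lesssim1$, both $B_a$ and its adjoint map $\Phi$ and $\psi$ to vectors of norm $O(1)$. By \eqref{eq:linenergy}, the solution of \eqref{eq:lin} with data $z$ equals $e^{t\Delta}z+O(K^{-2})$ in $H$. Since $\ip z{z'}=0$, Duhamel's formula gives
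\[
\ip{\T_az}{z'}=-\int_0^T\ip{B_ae^{t\Delta}z}{e^{(T-t)\Delta}z'}\,dt+O(K^{-4}).
\]
The heat operators act here as positive scalars comparable to one. Using $\alpha\cdot k=\alpha_1$, $b\cdot e_1=0$ and $c\cdot k=0$, we find that the integral has modulus comparable to $K^{-3}|\gamma|$, where in the two cases respectively
\[
\gamma=\alpha_1(b\cdot\bar c)+(b\cdot k)(\alpha\cdot\bar c),\qquad
\gamma=\alpha_1(c\cdot b)+c_1(\alpha\cdot b).
\]

If $\Gamma$ is small and $K$ is large, then the directions of $k$ and $k-e_1$ are as close to $e_3$ as we wish. Then $|c_3|$ is small, and $\alpha$ can be chosen close to either $e_1$ or $e_2$. For these two choices, $\gamma/|k|$ in the first case is close to $\bar c_1/\sqrt2$ and $\bar c_2/\sqrt2$, while $\gamma$ in the second case is close to $c_2/\sqrt2$ and $c_1/\sqrt2$. In each case one of the choices gives $|\gamma|\ge1/4$.
\end{proof}

\subsection{Amplification in a small eddy}

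We use the exact plane wave solutions about a linear flow \cite{CC}, which also underlie the elliptical instability \cite{Bay}.

\begin{lemma}\label{lem:burst}
For all large $K$ there are $k,k'\in\Z^3\cap K\Gamma$ and a stirring $a$, of duration $O(K^{-2}\log K)$ and cost $O(K^{-1/8}\log K)$, such that $\|\Pi_{k'}\T_a\Pi_k\|_{H\to H}\gtrsim K^7$.
\end{lemma}

\begin{proof}
\emph{Step 1: a periodic strain.} The matrices
\[
E_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
E_2=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
E_3=\begin{pmatrix}2&-1\\-1&1\end{pmatrix}
\]
are exponentials of real trace free matrices $S_1,S_2,S_3$. Indeed, the first two are unipotent and the third is positive definite with determinant one. They satisfy
\begin{equation}\label{eq:matrices}
E_3E_2E_1=\mathrm{Id},\qquad E_3^{-1}E_2^{-1}E_1^{-1}=\begin{pmatrix}0&1\\-1&3\end{pmatrix}.
\end{equation}
Add a zero third row and column to each $S_j$. Let $S(t)=\sum_j\zeta_j(t)S_j$, extended with period one, where $\zeta_1,\zeta_2,\zeta_3\in C_c^\infty(0,1)$ have integral one and are supported in consecutive disjoint intervals. By \eqref{eq:matrices}, the solution of $X'=SX$, $X(0)=\mathrm{Id}$, has period one.

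\emph{Step 2: a growing wave packet.} On $\R^3$ consider
\begin{equation}\label{eq:kelvin}
W_t-\Delta W+(Sy)\cdot\nb W+SW+\nb p=0,\qquad\nb\cdot W=0 .
\end{equation}
For $\xi\neq0$ let $\xi_t=X(t)^{-\mathsf T}\xi$. A direct computation shows that $W=c(t)e^{i\xi_t\cdot y}$ solves \eqref{eq:kelvin}, with $p=2i|\xi_t|^{-2}(\xi_t\cdot Sc)e^{i\xi_t\cdot y}$, provided that $c(0)\cdot\xi=0$ and
\[
c'=-|\xi_t|^2c-Sc+2|\xi_t|^{-2}(\xi_t\cdot Sc)\,\xi_t .
\]
The period map of this equation acts on the real plane $\xi^\perp$ and depends smoothly on $\xi$. For $\xi=e_3/4$ the equation is $c'=-c/16-Sc$. By \eqref{eq:matrices}, the period map then has the simple eigenvalue $e^{-1/16}(3+\sqrt5)/2\in(2,3)$. Hence on a concentric ball $\Gamma'\subset\Gamma$ there are solutions $c(t;\xi)$, smooth in $\xi$, with
\[
|c(0;\xi)|=1,\qquad c(t+1;\xi)=\lambda(\xi)c(t;\xi),\qquad2\le\lambda(\xi)\le3 .
\]
Fix $g\in C_c^\infty(\Gamma')$ with $0\le g\le1$ and $g=1$ near the center, and put
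\[
W(y,t)=\int g(\xi)\,c(t;\xi)\,e^{i\xi\cdot X(t)^{-1}y}\,d\xi .
\]
This solves \eqref{eq:kelvin}, and both $W$ and its pressure are Schwartz functions of $y$. On the support of $g$, the $\xi$-derivatives of $c$ of order $q$ are $O_q((1+t)^q3^t)$. The matrices $X^{\pm1}$ are bounded, so integration by parts gives, for every $q$,
\begin{equation}\label{eq:decay}
|W|+|\nb W|\lesssim_q4^t(1+|y|)^{-q}.
\end{equation}

\emph{Step 3: localization.} Let $\rho=K^{1/8}$ and $n=\lceil10\log_2K\rceil$. Let $\chi$ be a smooth cutoff, equal to one on $\{|y|\le1\}$ and supported in $\{|y|\le2\}$. Let $A$ be the $2\pi K$-periodic extension of
\[
-\tfrac13\curl\big(\chi(y/\rho)\;y\times S(t)y\big).
\]
Since $S$ is trace free, $A=Sy$ for $|y|\le\rho$. Also $|\nb A|\lesssim1$, and hence $|A|\lesssim|y|$, on $\R^3$. Define
\[
a(x,t)=KA(Kx,K^2t),\qquad0\le t\le T:=nK^{-2}.
\]
This stirring is supported in a ball of radius $2\rho/K$, where $|a|\lesssim K\rho$ and $|\nb a|\lesssim K^2$. Moreover $a_t$ is the curl of a field of size $O(K^2\rho^2)$ supported in the same ball. So the cost is at most a constant times
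\[
nK^{-2}\cdot K^4\rho^4\cdot(\rho/K)^3=nK^{-1/8}.
\]

The periodization $z(x,t)=\sum_{j\in\Z^3}W(K(x+2\pi j),K^2t)$ satisfies
\[
z_t-\Delta z+B_az=K^2\,\PP\sum_{j\in\Z^3}G(K(x+2\pi j),K^2t),
\]
where $G=(A-Sy)\cdot\nb W+W\cdot\nb(A-Sy)$. Since $G$ vanishes for $|y|\le\rho$, \eqref{eq:decay} gives $|G|\lesssim_q4^t\rho^{-q}(1+|y|)^{-4}$ for every $q$. We also have $\int_0^T\|\nb a\|_{L^\infty}\,dt\lesssim n$. By \eqref{eq:linenergy},
\[
\|\T_az(0)-z(T)\|\lesssim_qe^{C_1n}\rho^{-q},
\]
where $C_1$ does not depend on $q$ or $K$. The factor $e^{C_1n}$ is bounded by a fixed power of $K$. We can therefore fix $q$ so that this error is at most one for all large $K$.

\emph{Step 4: Fourier coefficients.} By Poisson summation, for integers $0\le l\le n$,
\[
z(x,lK^{-2})=K^{-3}\sum_{k\in\Z^3}g(k/K)\,\lambda(k/K)^l\,c(0;k/K)\,e^{ik\cdot x}.
\]
For large $K$ there is $k'\in\Z^3$ with $g(k'/K)=1$. Then $\|\Pi_{k'}\T_az(0)\|\ge K^{-3}2^n-1\ge K^7-1$. On the other hand, the frequencies of $z(0)$ lie in $K\Gamma$ and $\sum_k\|\Pi_kz(0)\|\lesssim1$. So one of these frequencies has the required property.
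\end{proof}

\subsection{Closing the cycle}

We isolate individual Fourier matrix elements by averaging over translations of the stirring. This device comes from the theory of renewing flows; we follow the way it is used for the dynamo problem by Rowan \cite{Row}.

\begin{lemma}\label{lem:cycle}
For every $\delta'>0$ there is a stirring $a$ of duration one and cost at most $\delta'$ such that $|\ip{\T_a\Phi}\Phi|\ge2$.
\end{lemma}

\begin{proof}
Let $a_2,k,k'$ be given by Lemma \ref{lem:burst}, and let $Z=\Pi_{k'}\T_{a_2}\Pi_k$. Let $\psi\in\Pi_kH$ be a unit right singular vector for the largest singular value of $Z$. Then $\|Zz\|\gtrsim K^7|\ip z\psi|$ for all $z\in H$. Lemma \ref{lem:transfer} gives a stirring $a_1$ with $\|Z\T_{a_1}\Phi\|\gtrsim K^4$. Applied to the direction of $Z\T_{a_1}\Phi\in\Pi_{k'}H$, it gives a stirring $a_3$ with
\[
|\ip{\T_{a_3}Z\T_{a_1}\Phi}\Phi|\gtrsim K .
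\]

Let $\mathsf t_yz=z(\cdot-y)$. Then $\T_{\mathsf t_ya}=\mathsf t_y\T_a\mathsf t_{-y}$ and $\mathsf t_y=\sum_je^{-ij\cdot y}\Pi_j$. It follows that $\ip{\T_{a_3}Z\T_{a_1}\Phi}\Phi$ is the Fourier coefficient at $(e_1-k,k'-e_1)$ of the continuous function
\[
(y,y')\mapsto\ip{\T_{\mathsf t_{y'}a_3}\T_{a_2}\T_{\mathsf t_ya_1}\Phi}{\Phi}.
\]
So this function has modulus $\gtrsim K$ at some point $(y,y')$. Run $\mathsf t_ya_1$, $a_2$ and $\mathsf t_{y'}a_3$ in succession, and then set $a=0$ until time one. The last stage multiplies the $\Phi$ component by a factor of at least $e^{-1}$. The total cost tends to zero as $K\to\infty$, so a large $K$ gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fixed}}

\begin{proof}
Let $a_0$ be given by Lemma \ref{lem:cycle}, with $\delta'$ to be chosen. Let $\mathcal G$ be the compact group of isometries of $\Om$ generated by the translations and the interchange of $x_2$ and $x_3$. It acts unitarily on vector fields and preserves the cost, and $\T_{ga_0}=g\T_{a_0}g^{-1}$. We have $g\Phi=\vartheta(g)\Phi$ for a character $\vartheta$ of $\mathcal G$. Only multiples of $\Phi$ transform in this way: such a field has frequency $e_1$, and its amplitude is orthogonal to $e_1$ and fixed by the interchange. Averaging with respect to Haar measure, we obtain for every $z\in H$
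\[
\int_{\mathcal G}\ip{\T_{ga_0}z}\Phi\,dg=\Big\langle\T_{a_0}\int_{\mathcal G}\vartheta(g)g^{-1}z\,dg,\ \Phi\Big\rangle=\ip{\T_{a_0}\Phi}\Phi\ip z\Phi .
\]
Hence for each $z$ there is $g\in\mathcal G$ with
\begin{equation}\label{eq:double}
|\ip{\T_{ga_0}z}\Phi|\ge2|\ip z\Phi| .
\end{equation}

We now construct $a$ and a real solution $w$ of \eqref{eq:lin} on $[0,\infty)$, starting from $w(0)=b\cos x_1$. If $\|w(j)\|>1$, let $a=0$ on $[j,j+1]$. Otherwise use the stirring $ga_0$ on that interval, with $g$ given by \eqref{eq:double} for $z=w(j)$. Then $\|w(j+1)\|\le\max\{\|w(j)\|,\|\T_{a_0}\|_{H\to H}\}$, so $w$ is bounded in $H$. All derivatives of $a$ are bounded, so all derivatives of $w$ are bounded by parabolic regularity. Neither kind of step can make $\ip{w(j)}\Phi$ vanish. If $\|w(j)\|\le1$ held for all large $j$, then $|\ip{w(j)}\Phi|$ would eventually double at every step, which is impossible. Therefore $\limsup_{t\to\infty}\|w(t)\|\ge1$.

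We pass to the nonlinear equation by a device that goes back to Golovkin \cite{Gol}. For $s>0$, the two fields $u^\pm=a\pm sw$ solve \eqref{eq:NS} with the same force
\[
f^0=a_t-\Delta a+\PP(a\cdot\nb a)+s^2\,\PP(w\cdot\nb w).
\]
We have $\|f^0\|_{V'}\le\|a_t\|_{V'}+\|\nb a\|+\|a\|_{L^4}^2+s^2\|w\|_{L^4}^2$. So, for small $s$,
\[
\overline{\|\nb u^+\|^2}+\overline{\|\nb u^-\|^2}+\overline{\|f^0\|_{V'}^2}\lesssim\delta' .
\]

Finally, let
\[
u=m\,u^+(mx,m^2t),\qquad\tilde u=m\,u^-(mx,m^2t),\qquad f=m^3f^0(mx,m^2t).
\]
The fields $u$ and $\tilde u$ solve \eqref{eq:NS} on $\Om$ with force $f$. They have mean zero and period $h=2\pi/m$ in each variable, which gives (ii). Property (iii) is inherited from $w$. The rescaling multiplies each of the three averages by $m^4$, so (i) holds if $\delta'$ is a small multiple of $\delta/m^4$.
\end{proof}

\end{document}
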